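\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\D}{\operatorname{D}\nolimits}
\newcommand{\Ker}{\operatorname{Ker}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Tateext}{\operatorname{\widehat{Ext}}\nolimits}
\newcommand{\codim}{\operatorname{codim}\nolimits}
\newcommand{\HH}{\operatorname{H}\nolimits}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rr}{\mathbf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

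\begin{document}

\title{When Negative Products Vanish in Calabi-Yau Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13H10, 16W50, 18G80, 20J06}
\keywords{Graded algebras, negative products, Tate cohomology, Gorenstein rings}

\begin{abstract}
Let $A$ be the $\mathbb Z$-graded cohomology ring of an object in a Calabi-Yau category. Among the algebras of positive depth, we determine exactly which ones force the negative products of $A$ to vanish when they occur as $A^{\ge 0}$. No central elements are needed, and in Calabi-Yau dimension $-1$ the only obstruction is a selfdual ideal with bounded Hilbert function. As an application, the Tate cohomology ring of the residue field is a trivial extension of the Ext algebra over every Gorenstein local ring of codimension at least two. This answers a question of Avramov and Veliche. We also show that the converse of the Benson--Carlson vanishing theorem fails for a group of order $32$.
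\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a nonzero object $X$ in an $n$-Calabi-Yau triangulated category $\T$, together with its cohomology ring
\[
A=\oplus_{i\in\mathbb Z}\Hom_{\T}(X,\Sigma^iX).
\]
Bergh, Jorgensen and Oppermann \cite{BJO} proved that if $A^{\ge0}$ has a regular sequence of two central elements of positive degree, then $n<0$ and
\begin{equation}\label{star}\tag{$*$}
A^{\le n}\cdot A^{<0}=0=A^{<0}\cdot A^{\le n}.
\end{equation}
For $n=-1$ this makes $A$ a trivial extension of $A^{\ge0}$. We replace their hypothesis by one that is necessary as well as sufficient.

We assume only that $A^{\ge0}$ has \emph{positive depth}: some finite set of homogeneous elements of positive degree, central or not, has zero annihilator on both sides. Our main result, Theorem \ref{thm:cy}, then says the following. The ideal generated by $A^{\le n}$ has bounded Hilbert function in non-negative degrees, and it is nilpotent unless $X$ has a periodic summand. If $n\ge0$, then $X$ is periodic. If $n<0$, then a given algebra $B$ forces \eqref{star} whenever it occurs as $A^{\ge0}$ \emph{if and only if} it satisfies two conditions. First, $B$ has no nonzero ideal of a certain selfdual kind, which we call a Poincar\'e ideal. Second, $B$ cannot be enlarged in the degrees $n<i<0$; this is vacuous for $n=-1$. Poincar\'e ideals have bounded Hilbert functions. So, for instance, if $n=-1$ and $A^{\ge0}$ is finitely generated, then all negative products vanish unless $A^{\ge0}$ has a nonzero one-sided ideal with bounded Hilbert function.

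The subject began with Benson and Carlson \cite{BC}, who proved that negative products in the Tate cohomology of a finite group vanish when the cohomology ring has depth at least two. Linckelmann \cite[Section 8]{Li} extended this to symmetric algebras independently of \cite{BJO}. The two ideals that we use appear in \cite{BJO} for a central regular element, where their quotient is shown to be periodic if $n=-1$. For modules over group algebras, Carlson \cite{C2} found such ideals in any depth and proved a nilpotence theorem for the negative part. Theorem \ref{thm:growth} extends these results to algebras that need have neither central elements nor chain conditions.

This generality settles the case of the residue field $k$ of a Gorenstein local ring $R$ of codimension at least two. Avramov and Veliche \cite{AV} proved that $\cE=\Ext^*_R(k,k)$ splits off $\Tateext^*_R(k,k)$, with a complement of square zero, provided $\Ext^i_{\cE}(k,\cE)=0$ for $i\le1$. Ferraro \cite{Fe} identified the bimodule structure under the same hypothesis. That hypothesis can fail, and \cite[Introduction]{AV} leaves open whether the splitting always occurs. We prove that it does.

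Our criterion has two limits. It concerns all rings $A$ with a given non-negative part, so a Poincar\'e ideal need not produce nonzero products in each one of them. Also, in depth zero we obtain only the growth and nilpotence statements, and these under a finiteness hypothesis such as $A^{\ge0}$ being Noetherian. An example shows that some finiteness is indispensable.

Section \ref{A} contains the results on abstract graded algebras. Section \ref{B} transfers them to Calabi-Yau categories and symmetric algebras, and gives a group whose cohomology has depth one although its negative products vanish. Section \ref{C} treats Gorenstein rings.

\section{Products and growth in $\mathbb Z$-graded algebras}\label{A}

Fix a field $k$. In this section all vector spaces, algebras, modules and ideals are $\mathbb Z$-graded with finite dimensional components. Algebras are unital and nonzero, and elements are homogeneous. Superscripts denote degrees, so we write $I^{(l)}$ for the $l$th power of an ideal. We put $M[t]^i=M^{i+t}$ and $(\D M)^i=\Hom_k(M^{-i},k)$. A graded space $V$ has \emph{bounded growth} if $\sup_{t\ge0}\dim V^t<\infty$.

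\begin{definition}
An algebra $A$ is \emph{$n$-shifted selfdual} if there is a linear form $\lambda$ on $A$, vanishing outside degree $n$, such that all the pairings $A^i\times A^{n-i}\to k$, $(a,b)\mapsto\lambda(ab)$, are perfect. It is \emph{$n$-symmetric} if $\lambda$ can be chosen with $\lambda(ab)=(-1)^{|a||b|}\lambda(ba)$.
\end{definition}

For a subspace $V$ of such an algebra, put $V^\perp=\{a\mid\lambda(Va)=0\}$ and ${}^\perp V=\{a\mid\lambda(aV)=0\}$. Then $({}^\perp V)^\perp=V={}^\perp(V^\perp)$.

\subsection*{Regular sets}

\begin{definition}
A finite set $\rr$ of elements of positive degree in an algebra $A$ is \emph{regular on $A^{\ge m}$} if $a\rr\ne0$ and $\rr a\ne0$ for every nonzero $a\in A^{\ge m}$. A non-negatively graded algebra $B$ has \emph{positive depth} if some such set is regular on $B$.
\end{definition}

\begin{lemma}\label{lem:sets}
Let $B$ be a non-negatively graded algebra.
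\begin{enumerate}
\item If $B$ has a non-zero-divisor of positive degree, then it has positive depth.
\item If $B$ is finitely generated and has no nonzero finite dimensional left or right ideal, then it has positive depth.
\item If $B$ is left and right Noetherian, then some finite set is regular on $B^{\ge m}$ for $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In both (2) and (3) the algebra $B$ is generated by $B^{\le g}$ for some $g$. Let $\rr$ be a basis of $B^1\oplus\dots\oplus B^g$. If $a\rr=0$, then $aB^{>0}=0$, so $aB$ is finite dimensional. Together with the mirror statement, this gives (2). In (3), the elements with $a\rr=0$ span a finitely generated right ideal killed by $B^{>0}$, hence a finite dimensional space. The same holds on the other side, and we take $m$ beyond the degrees of both spaces.
\end{proof}

From here through Corollary \ref{cor:growth}, the algebra $A$ is $n$-shifted selfdual and $\rr$ is regular on $A^{\ge m}$. We write $\rr^{(l)}$ for the set of products of $l$ elements of $\rr$, and $V\rr$ for $\sum_{r\in\rr}Vr$.

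\begin{lemma}\label{lem:T}
For $a\in A$ the following are equivalent:
\begin{enumerate}
\item $a\rr^{(l)}=0$ for some $l$;
\item $Aa\subseteq A^{<m}$;
\item $\rr^{(l)}a=0$ for some $l$;
\item $aA\subseteq A^{<m}$.
\end{enumerate}
These elements span an ideal $T\subseteq A^{<m}$, which contains every one-sided ideal that is bounded above. If $a\rr\subseteq T$ or $\rr a\subseteq T$, then $a\in T$.
\end{lemma}

\begin{proof}
Assume (1), and let $ba\in A^{\ge m}$. Since $ba\rr^{(l)}=0$, applying regularity $l$ times gives $ba=0$. Thus (2) holds. Next, (2) implies (3) for degree reasons. The implications (3) $\Rightarrow$ (4) $\Rightarrow$ (1) are symmetric.

By (2) and (4), $T$ is an ideal. An element of a one-sided ideal that is bounded above satisfies (1) or (3). The last claim follows from (1) and (3) because $\rr$ is finite.
\end{proof}

Let $I$ be the ideal generated by $A^{\le n-m}$.

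\begin{lemma}\label{lem:I}
The following hold.
\begin{enumerate}
\item $I=AA^{\le j}=A^{\le j}A$ for every $j\le n-m$.
\item $I=T^\perp={}^\perp T$, and $T$ is both the left and the right annihilator of $I$. Moreover, $I\cong\D(A/T)[-n]$ as left and as right $A$-modules.
\item $I=I\rr$.
\item The form $\lambda(xy)$ induces a perfect pairing of degree $n$ on $I/(I\cap T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j\le n-m$. We have $\lambda(aAA^{\le j})=0$ if and only if $aA\subseteq A^{<n-j}$. By Lemma \ref{lem:T} this means that $a\in T$. Hence $AA^{\le j}=T^\perp$. As $T$ is a left ideal, $T^\perp$ is the right annihilator of $T$, and so it is a two-sided ideal. Therefore $T^\perp=AA^{\le j}A$, and symmetrically ${}^\perp T=A^{\le j}A=AA^{\le j}A$.

This proves (1), and shows that $I=T^\perp={}^\perp T$ and $IT=TI=0$. Consequently $I^\perp={}^\perp I=T$, which gives the rest of (2), as well as (4). Finally,
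\[
(I\rr)^\perp=\{a\mid \rr a\subseteq I^\perp\}=\{a\mid\rr a\subseteq T\}=T=I^\perp,
\]
which proves (3).
\end{proof}

\subsection*{Growth and nilpotence}

Call an idempotent $e\in A^0$ \emph{periodic} if $eAe$ has a unit of positive degree. Let $g\ge1$ be an upper bound for the degrees of the elements of $\rr$.

\begin{theorem}\label{thm:growth}
Let $A$ be $n$-shifted selfdual, with $\rr$ regular on $A^{\ge m}$.
\begin{enumerate}
\item The ideal $I$ has bounded growth. More precisely, $\dim I^t\le gc^2$ for all $t\ge0$, where $c=\max\{\dim A^u\mid -g\le u\le0\}$.
\item An idempotent of $A^0$ lies in $I$ if and only if it is periodic.
\item The ideal $I$ is nilpotent if and only if $A$ has no nonzero periodic idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix $t\ge0$. Let $W$ be the set of products of elements of $\rr$ with degree in $[t,t+g)$, where the empty product is $1$. Every sufficiently long product has an initial segment in $W$, so $aW=0$ implies $a\in T$.

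Fix also $i$ with $-g\le i<0$, and let $K=\{a\in A^{n-i}\mid aW=0\}$. Since $\dim A^{n-i}=\dim A^i\le c$, there are $w_1,\dots,w_d\in W$ with $d\le c$ whose common left annihilator in $A^{n-i}$ is already $K$. Thus $K$ is the orthogonal of $\sum_l w_lA^{i-|w_l|}$. As $K\subseteq T$ and $I=T^\perp$, we get $I^i\subseteq\sum_lw_lA^{i-|w_l|}$. Hence
\[
I^iA^{t-i}\subseteq\sum_{l=1}^d w_lA^{t-|w_l|}.
\]
Here $-g<t-|w_l|\le0$, so the right side has dimension at most $c^2$. Repeated use of $I=I\rr$ gives $I^t\subseteq\sum_{i=-g}^{-1}I^iA^{t-i}$, and the bound follows.

(2) If $u$ is a unit of positive degree in $eAe$, then $e=u^lu^{-l}\in I$ for large $l$.

For the converse we may assume that $e\in I$ is primitive, since an orthogonal sum of periodic idempotents is periodic. Write $1=\sum e_i$ with the $e_i\in A^0$ primitive and orthogonal. For every $j\ll0$, Lemma \ref{lem:I}(1) expresses $e$ as a sum of degree zero terms $exe_iae$ with $|x|\le j$. The ring $eA^0e$ is local, so one of these terms is a unit in it. Then $eA$ is a direct summand of the indecomposable graded module $e_iA[t]$, for some $t$ with $|t|\ge|j|$. Thus $eA\cong e_iA[t]$. As $j\to-\infty$, some $i$ occurs with two different values of $t$. Hence $eA\cong eA[p]$ for some $p>0$, and $e$ is periodic.

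(3) A nilpotent ideal has no nonzero idempotent. Conversely, suppose that $I^0$ has none. Then $I^0$ is a nilpotent ideal of the finite dimensional algebra $A^0$.

By (1) and Lemma \ref{lem:I}(4), there is a bound $C$ for the dimensions of \emph{all} components of $I/(I\cap T)$. Let $M_l$ be the image of $I^{(l)}$ in this quotient. Then $M_l=M_l\rr$. If a right module $L=L\rr$ vanishes in the degrees $[t,t+g)$, then it vanishes in all degrees $\ge t$. So each nonzero quotient $M_l/M_{l+1}$ is nonzero somewhere in $[t,t+g)$, for all $t\ll0$. The chain $M_1\supseteq M_2\supseteq\cdots$ therefore has at most $gC$ strict steps. Choose $l$ with $M_l=M_{l+1}$, and put $M=M_l$, so that $M=MI$.

The right $A$-module $M$ is finitely generated. Indeed, $M=M\rr$ gives $M^{\ge0}\subseteq\sum_{i=-g}^{-1}M^iA$. Moreover $M=MI=MA^{\le j}$ for all $j\ll0$, which gives $M=M^{\ge0}A$.

If $M\ne0$, take a minimal set of generators $y_1,\dots,y_s$, and write $y_1=\sum y_ix_i$ with $x_i\in I$. Then $x_1\in I^0$, so $1-x_1$ is a unit and $y_1$ is redundant. This contradiction shows that $I^{(l)}\subseteq T$, and so $I^{(l+1)}=0$.
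\end{proof}

\begin{corollary}\label{cor:growth}
Suppose that $m=0$ and that $A^{\ge0}$ has no nonzero ideal of bounded growth. Then $n<0$, and
\[
A^{\le n}\subseteq I\subseteq T\subseteq A^{<0},\qquad IT=TI=0.
\]
If $n=-1$, then $A\cong A^{\ge0}\ltimes A^{<0}$.
\end{corollary}

\begin{proof}
The theorem gives $I^{\ge0}=0$. Hence $I\subseteq T$, and $n<0$ because $1\notin I$. For $n=-1$ the four terms of the chain coincide, so $A^{<0}$ is an ideal of square zero.
\end{proof}

The regular set cannot be omitted from this corollary.

\begin{example}
For $j\ge1$, let $V_j$ be a $j$-dimensional space in degree $4^j$, and make $k\oplus V_j$ an algebra by $V_jV_j=0$. Let $C$ be the tensor product of these algebras over all odd $j$, and $C'$ the one over all even $j$. Consider the commutative algebra
\[
A=(C\ltimes\D C[1])\otimes_k(C'\ltimes\D C').
\]
An integer has at most one expansion $\sum\epsilon_j4^j$ with $\epsilon_j\in\{-1,0,1\}$, so the components of $A$ are finite dimensional. The tensor product of the two evaluation forms makes $A$ $(-1)$-symmetric.

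Of the four summands of $A$, the summand $\D C[1]\otimes\D C'$ lies in negative degrees. So a nonzero $w\in A^{\ge0}$ has a nonzero component in a summand with a tensor factor $C$ or $C'$. Then $\dim wV_j=j$ for all large $j$ of the corresponding parity. Thus $A^{\ge0}$ has no nonzero ideal of bounded growth. Nevertheless $(f\otimes1)(1\otimes h)\neq0$ for all nonzero $f\in\D C[1]$ and $h\in\D C'$, and both factors can have negative degree.
\end{example}

\subsection*{Poincar\'e ideals}

In this subsection $n<0$, and $B$ is a non-negatively graded algebra of positive depth. A $B$-bimodule is \emph{torsion-free} if $xB^{\ge t}\ne0$ and $B^{\ge t}x\ne0$ for all $t$ and all nonzero elements $x$. The bimodule $B$ is torsion-free.

\begin{definition}
An ideal $J$ of $B$ is a \emph{Poincar\'e ideal of degree $n$} if $J=N^{\ge0}$ for some torsion-free $B$-bimodule $N$ that carries perfect pairings $\beta\colon N^i\times N^{n-i}\to k$ with
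\[
\beta(xb,y)=\beta(x,by)\quad(b\in B),\qquad \beta(x,y)=(-1)^{|x||y|}\beta(y,x).
\]
The algebra $B$ is \emph{$n$-saturated} if $Q=B$ is the only algebra $Q$ which is torsion-free over $B$ and has $Q^{\ge0}=B$ and $Q^{\le n}=0$.
\end{definition}

Every $B$ is $(-1)$-saturated. The next lemma explains the name of the ideals and gives a practical test for them.

\begin{lemma}\label{lem:numerical}
Let $r\in B$ be a non-zero-divisor of positive degree, and $J$ a Poincar\'e ideal of degree $n$. Then $\dim J^i=\dim J^j$ for all $i,j\ge0$ with $i+j\equiv n\pmod{|r|}$.
\end{lemma}

\begin{proof}
If $x\in N$ and $xr=0$, then $bx=0$ for all $b\in B$ of large degree, so $x=0$. Likewise $r$ acts injectively on the left of $N$, and by duality both actions are bijective. Hence $\dim N^i$ depends only on $i$ modulo $|r|$, and it equals $\dim N^{n-i}$.
\end{proof}

The construction in the following proof is in the spirit of the double extensions of Medina and Revoy \cite{MR}.

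\begin{proposition}\label{prop:realize}
An ideal $J$ of $B$ is a Poincar\'e ideal of degree $n$ if and only if there is an $n$-symmetric algebra $A$ with $A^{\ge0}=B$ and $I^{\ge0}=J$, where $I$ is the ideal generated by $A^{\le n}$. In particular, Poincar\'e ideals have bounded growth.
\end{proposition}

\begin{proof}
Given $A$, take $m=0$ and $N=I/(I\cap T)$. This bimodule is torsion-free by Lemma \ref{lem:T}, has a suitable pairing by Lemma \ref{lem:I}(4), and satisfies $N^{\ge0}=I^{\ge0}$. Once the converse is proved, the last claim follows from Theorem \ref{thm:growth}.

For the converse, let $J$, $N$ and $\beta$ be given. The orthogonal of $B^{\ge t}N$ consists of the elements $x$ with $xB^{\ge t}=0$, so
\begin{equation}\label{div}
N=B^{\ge t}N\quad\text{for all }t.
\end{equation}

\emph{Step 1: enlarging $B$.} Glue $B$ and $N$ along $J$ to obtain a torsion-free $B$-bimodule $Q$ with $Q^{\ge0}=B$ and $Q^{<0}=N^{<0}$. We claim that for $u,v\in Q$ there is a unique element $uv\in Q$ such that
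\[
(uv)c=u(vc)\quad\text{for all $c\in B$ of sufficiently large degree.}
\]
The right side makes sense because $vc\in B$. Uniqueness holds since $Q$ is torsion-free. If $v\in B$, the right action provides $uv$. If $v\in N$, use \eqref{div} to write $v=\sum b_lv_l$ with $v_l\in N$, $b_l\in B$ and $ub_l\in B$, and put $uv=\sum(ub_l)v_l\in N$. For $c$ of large degree we have $v_lc\in B$, so
\[
(uv)c=\sum(ub_l)(v_lc)=\sum u(b_lv_lc)=u(vc).
\]
This proves the claim. By uniqueness the product is bilinear and extends both actions of $B$. It is associative, because for $c$ of large degree
\[
((uv)w)c=(uv)(wc)=u(v(wc))=u((vw)c)=(u(vw))c.
\]
Thus $Q$ is an algebra, and $N$ is an ideal in it.

Next, $\beta(xu,y)=\beta(x,uy)$ for all $x,y\in N$ and $u\in Q$. By \eqref{div} it suffices to check this for $y=cy'$ with $c,uc\in B$, and then both sides equal $\beta(xuc,y')$. Let $\nu$ be the automorphism $u\mapsto(-1)^{(n+1)|u|}u$ of $Q$. The symmetry of $\beta$ reads $\beta(x,y)=\beta(y,\nu(x))$, and it follows that $\beta(ux,y)=\beta(x,y\nu(u))$.

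\emph{Step 2: the dual of $Q$.} Make $P=\D Q[-n]$ a $Q$-bimodule by
\begin{equation}\label{dual}
(ufv)(w)=f(vw\nu(u)).
\end{equation}
Define $\phi\colon P\to N$ by $\beta(\phi(f),y)=f(y)$ for $y\in N$. By Step 1 this is a bimodule map. It is surjective, and it is bijective in degrees $>n$ since $Q^{<0}=N^{<0}$. For $f,h\in P$ and $w\in Q$ we have
\[
(\phi(f)h)(w)=\beta\bigl(\phi(h),w\,\nu\phi(f)\bigr)=\beta\bigl(\phi(h)w,\nu\phi(f)\bigr)=\beta\bigl(\phi(f),\phi(h)w\bigr)=(f\phi(h))(w).
\]
So we may define $fh=\phi(f)h=f\phi(h)$. This product and the actions of $B$ make $\widetilde A=B\oplus P$ an associative algebra. The map $\pi\colon\widetilde A\to Q$, $(b,f)\mapsto b+\phi(f)$, is an algebra homomorphism, and $af=\pi(a)f$ and $fa=f\pi(a)$ for all $a\in\widetilde A$ and $f\in P$.

\emph{Step 3: the algebra $A$.} The space $(\Ker\pi)^{\ge0}$ is stable under $B$ and killed by $P$ on both sides, so it is an ideal of $\widetilde A$. Let $A$ be the quotient. Then $A^{<0}=P^{<0}$, and $\pi$ identifies $A^{\ge0}$ with $B$. Moreover $\pi\colon A\to Q$ is bijective in all degrees $>n$.

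Put $\lambda(f)=f(1)$ for $f\in A^n=P^n$. If $i<0$, $f\in A^i$ and $a\in A^{n-i}$, then
\[
\lambda(fa)=f(\pi(a)),\qquad\lambda(af)=f(\nu\pi(a)).
\]
Since $A^i=\Hom_k(Q^{n-i},k)$ and $n-i>n$, these pairings are perfect, and they differ by the sign $(-1)^{|a||f|}$. For any integer $i$, one of $i$ and $n-i$ is negative. Hence $A$ is $n$-symmetric.

Finally, the image of $P$ in $A$ is an ideal containing $A^{\le n}$, and its non-negative part is $J$. Thus $I^{\ge0}\subseteq J$. By \eqref{div} we have $J\subseteq BN^{\le n}=\pi(BA^{\le n})$, which gives the other inclusion.
\end{proof}

\begin{theorem}\label{thm:optimal}
Let $n<0$, and let $B$ be a non-negatively graded algebra of positive depth. The following are equivalent:
\begin{enumerate}
\item every $n$-symmetric algebra $A$ with $A^{\ge0}=B$ satisfies \eqref{star};
\item $B$ is $n$-saturated and has no nonzero Poincar\'e ideal of degree $n$.
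\end{enumerate}
When they hold, $A^{\le n}$ and $A^{<0}$ are ideals in every such $A$.
\end{theorem}

\begin{proof}
Let $A$ be as in (1), and take $m=0$. By Lemma \ref{lem:I}, condition \eqref{star} holds if and only if $T=A^{<0}$, and then $I=T^\perp=A^{\le n}$.

Assume (2). Proposition \ref{prop:realize} gives $I^{\ge0}=0$, so $A^{\le n}\subseteq I\subseteq T$. The algebra $Q=A/T$ is then torsion-free over $B$, with $Q^{\ge0}=B$ and $Q^{\le n}=0$. Hence $Q=B$, that is, $T=A^{<0}$.

Assume (1). Then $I^{\ge0}=0$ for every $A$, so all Poincar\'e ideals of degree $n$ vanish by Proposition \ref{prop:realize}. Let $Q$ be as in the definition of saturation, and put $A=Q\ltimes\D Q[-n]$, with the bimodule structure \eqref{dual}. Evaluation at $1$ makes $A$ $n$-symmetric, and $A^{\ge0}=B$. Thus $Q^{<0}\subseteq T$. Since $Q$ is torsion-free, $Q^{<0}=0$.
\end{proof}

\begin{remark}
The hypothesis of \cite{BJO} implies (2). Indeed, let $(r,\tilde r)$ be a regular sequence of central elements of positive degree in $B$. Then $B$ is free over the polynomial ring $k[r,\tilde r]$, so it has no nonzero ideal of bounded growth. For saturation we argue as in \cite[Lemma 2.7]{BJO}. If $Q\ne B$, take a nonzero $q\in Q$ of the largest possible negative degree. Then $rq,\tilde rq\in B$ and $\tilde r(rq)=r(\tilde rq)$. Hence $rq\in rB$, and so $rq=0$ for degree reasons. This forces $qc=0$ for all $c\in B$ of large degree, a contradiction.
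\end{remark}

\section{Calabi-Yau categories}\label{B}

A Hom-finite triangulated $k$-category $\T$ is \emph{$n$-Calabi-Yau} if it has a Serre functor that is isomorphic to $\Sigma^n$ as a triangle functor. By \cite[Proposition 2.2]{Ke}, this amounts to giving linear forms $t_X\colon\Hom_\T(X,\Sigma^nX)\to k$ for which the composition pairings are perfect and graded symmetric. An object $X$ is \emph{periodic} if $X\cong\Sigma^pX$ for some $p>0$. We first record a standard fact.

\begin{lemma}\label{lem:cy}
The cohomology rings of nonzero objects in $n$-Calabi-Yau categories are precisely the $n$-symmetric algebras.
\end{lemma}

\begin{proof}
The form $t_X$ makes the cohomology ring of $X$ $n$-symmetric. Conversely, regard an $n$-symmetric algebra $A$ as a DG algebra with zero differential. Its category of perfect DG modules is Hom-finite, and the object $A$ has cohomology ring $A$. The form $\lambda$ gives an isomorphism $A[n]\cong\D A$ of DG bimodules. So the Serre functor $-\otimes^{\mathbf L}_A\D A$ is isomorphic to $\Sigma^n$.
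\end{proof}

\begin{theorem}\label{thm:cy}
Let $X$ be a nonzero object in an $n$-Calabi-Yau category $\T$, with cohomology ring $A$. Assume that $A^{\ge0}$ has positive depth.
\begin{enumerate}
\item The ideal generated by $A^{\le n}$ has bounded growth. If idempotents split in $\T$, then this ideal is nilpotent if and only if $X$ has no nonzero periodic direct summand.
\item If $n\ge0$, then $X$ is periodic.
\item If $n<0$, and $A^{\ge0}$ is $n$-saturated and has no nonzero Poincar\'e ideal of degree $n$, then $A^{\le n}$ and $A^{<0}$ are ideals satisfying \eqref{star}. For $n=-1$ one has $A\cong A^{\ge0}\ltimes A^{<0}$.
\end{enumerate}
Conversely, let $n<0$, and let $B$ be a non-negatively graded algebra of positive depth that violates the hypothesis of \textup{(3)}. Then some object in some $n$-Calabi-Yau category has $A^{\ge0}\cong B$ and violates \eqref{star}.
\end{theorem}

\begin{proof}
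Part (1) is Theorem \ref{thm:growth} with $m=0$, since periodic idempotents correspond to periodic summands. If $n\ge0$, then $1\in I$, and (2) follows from Theorem \ref{thm:growth}(2). Part (3) and the converse follow from Theorem \ref{thm:optimal} and Lemma \ref{lem:cy}.
\end{proof}

The stable module category of a finite dimensional symmetric algebra is $(-1)$-Calabi-Yau \cite[Proposition 3.4]{BJO}, and its idempotents split. For these categories we list some criteria that are easy to check.

\begin{corollary}\label{cor:symmetric}
Let $\Lambda$ be a finite dimensional symmetric algebra, $M$ a finitely generated non-projective module, and $A=\Tateext^*_\Lambda(M,M)$. Then $A\cong A^{\ge0}\ltimes A^{<0}$ in each of the following cases:
\begin{enumerate}
\item $A^{\ge0}$ has a non-zero-divisor of positive degree and no nonzero ideal of bounded growth;
\item $A^{\ge0}$ is finitely generated and has no nonzero one-sided ideal of bounded growth;
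\item $A^{\ge0}$ is graded commutative and Noetherian, and has no associated prime of dimension at most one;
\item $A^{\ge0}$ is semiprime of positive depth, and $M$ has no nonzero periodic summand in the stable category.
\end{enumerate}
In \textup{(4)} the condition on summands is also necessary.
\end{corollary}

\begin{proof}
Cases (1) and (2) follow from Lemma \ref{lem:sets} and Corollary \ref{cor:growth}. Case (3) reduces to (2), because an ideal of bounded growth is then a module of Krull dimension at most one. In case (4) the ideal $I^{\ge0}$ is nilpotent by Theorem \ref{thm:cy}, hence zero, so that $I=T=A^{<0}$. A nonzero periodic summand gives a non-nilpotent element of negative degree.
\end{proof}

Case (3) applies in particular to Tate-Hochschild cohomology rings, which are graded commutative. The next statement allows depth zero. For modules over group algebras it is Carlson's theorem \cite{C2}.

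\begin{corollary}
Let $X$ be an object in an $n$-Calabi-Yau category with split idempotents, and $A$ its cohomology ring. If $A^{\ge0}$ is Noetherian and $X$ has no nonzero periodic summand, then the subalgebra $A^{<0}$ is nilpotent.
\end{corollary}

\begin{proof}
Choose $m$ by Lemma \ref{lem:sets}(3). Some power of $A^{<0}$ lies in $A^{\le n-m}\subseteq I$, and $I$ is nilpotent by Theorem \ref{thm:growth}.
\end{proof}

We now use Poincar\'e ideals to show that depth two is not necessary in the theorem of Benson and Carlson. Let $E=\langle s,c,z\rangle\cong(\mathbb Z/2)^3$. Let a cyclic group $\langle a\rangle$ of order $8$ act on $E$ by the automorphism $\alpha\colon s\mapsto sc$, $c\mapsto cz$, $z\mapsto z$, which has order $4$. Put
\[
G=(E\rtimes\langle a\rangle)/\langle za^4\rangle.
\]
This group has order $32$, and $G/E\cong\mathbb Z/4$.

\begin{proposition}
Let $k=\mathbb F_2$. The ring $\HH^*(G,k)$ has depth one, and all products of two elements of negative degree in $\widehat{\HH}{}^*(G,k)$ are zero.
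\end{proposition}

\begin{proof}
We use three known results on a finite $2$-group. A sequence of cohomology classes of positive degree is regular if it restricts to a regular sequence on a central elementary abelian subgroup; in particular, the depth is at least the rank of the center \cite{Du,BH}. If the depth is at least two, then the cohomology is detected on the centralizers of the elementary abelian subgroups of rank two \cite{C1}. The cohomology of a subgroup is a finitely generated module over that of the group \cite{Ev}.

Let $K=E\langle a^2\rangle$, and let $x\in\HH^1(G,k)$ have kernel $K$. Every element outside $K$ has the form $g=ea$ with $e\in E$, or is the inverse of such an element. As $(1+\alpha)^3E=\langle z\rangle$ and $a^4=z$, we must compute $g^4$ with care: in additive notation,
\[
g^4=(1+\alpha+\alpha^2+\alpha^3)e+z=(1+\alpha)^3e+z .
\]
Since $(1+\alpha)s=c$, $(1+\alpha)^2s=z$ and $(1+\alpha)z=0$, the image $\langle z\rangle$ is in fact reached by $(1+\alpha)^2$, and $(1+\alpha)^3=0$. Hence $g^4=z$.

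The element $g$ generates $G/E$, and $C_E(g)=\langle z\rangle$. So $C_G(g)=\langle g\rangle$ is cyclic. Therefore the centralizer of every elementary abelian subgroup of rank two lies in $K$, where $x$ restricts to zero. The depth is thus at most one.

Induce to $G$ a real character of $E$ that is nontrivial on $z$. The central element $z$ acts as $-1$ on the resulting four-dimensional representation. Its fourth Stiefel--Whitney class is nonzero on $\langle z\rangle$, so it is a non-zero-divisor of degree $4$ in $\HH^*(G,k)$. Hence the depth is exactly one.

Let $J$ be a Poincar\'e ideal of degree $-1$ in $\HH^*(G,k)$. It has bounded growth, so its restriction generates an ideal of bounded growth in $\HH^*(K,k)$. The subgroup $\langle c,z\rangle$ is central in $K$, so $\HH^*(K,k)$ has depth at least two, and that ideal is zero. The Gysin sequence now gives $J\subseteq x\HH^*(G,k)$.

We claim that $x\HH^1(G,k)=0$. The space $\HH^1(G,k)$ has a basis $x,y$ dual to the generators $a,s$ of $G$. We have $x^2=0$, because $x$ is inflated from $G/E\cong\mathbb Z/4$. We have $xy=0$, because $G/\langle a^2\rangle$ is dihedral of order $8$, with $a$ and $s$ mapping to generating involutions. This proves the claim.

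Thus $J^0=J^2=0$. By Lemma \ref{lem:numerical}, $\dim J^i=\dim J^j$ whenever $i+j\equiv-1\pmod4$. So $J$ vanishes in all odd degrees, and then in all even degrees. Theorem \ref{thm:cy}(3) completes the proof.
\end{proof}

\section{Commutative Gorenstein local rings}\label{C}

Let $(R,\m,k)$ be a commutative Noetherian local ring that is Gorenstein of dimension $d$ and not regular. Its \emph{codimension} is $\codim R=\dim_k\m/\m^2-d$. Put
\[
\cE=\Ext^*_R(k,k),\qquad\cS=\Tateext^*_R(k,k).
\]
We recall three facts about these $k$-algebras.

First, the canonical algebra map $\cE\to\cS$ is injective, and its cokernel in degree $i$ is $\Tor^R_{d-1-i}(k,k)$; see \cite{Ma,AV} or \cite[Section 5]{Fe}. Thus
\begin{equation}\label{dims}
\dim\cS^i=\dim\cE^i+\dim\cE^{d-1-i},\qquad\cS^{\ge d}=\cE^{\ge d}.
\end{equation}

Second, $\cS$ is $(d-1)$-shifted selfdual. Indeed, $\cS$ is also the Tate cohomology ring of the $d$th syzygy of $k$, a maximal Cohen-Macaulay module that is free on the punctured spectrum. By \cite[7.7.5]{Bu}, see also \cite[Proposition 4.1]{BJO}, it has a non-degenerate associative form of degree $d-1$ with values in the injective hull of $k$. Since $\m\cS=0$, the values lie in the socle $k$.

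Third, $\cE$ is the universal enveloping algebra of the homotopy Lie algebra $\pi$ of $R$. The associated graded algebra of its Poincar\'e--Birkhoff--Witt filtration is $\bigwedge(\pi^{\mathrm{odd}})\otimes_k\operatorname{Sym}(\pi^{\mathrm{even}})$. Moreover, $\dim\pi^2$ is the minimal number of relations in a minimal Cohen presentation of $\widehat R$, so $\dim\pi^2\ge\codim R$. See \cite[Sections 7.1, 10.1 and 10.2]{Av}.

\begin{theorem}\label{thm:gorenstein}
For a Gorenstein local ring $R$ that is not regular, the following are equivalent:
\begin{enumerate}
\item $\codim R\ge2$;
\item $\cS=\cE\oplus T$ for an ideal $T$ of square zero that contains $\cS^{<0}$;
\item $\cE$ is a direct summand of $\cS$ as a graded left $\cE$-module;
\item the product of any two elements of negative degree in $\cS$ is zero.
\end{enumerate}
In this case $\cS\cong\cE\ltimes T$, where $T\cong\D\cE[1-d]$ as left and as right $\cE$-modules.
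\end{theorem}

\begin{proof}
Assume (1), and choose linearly independent $\xi,\eta\in\pi^2$. The associated graded algebra of $\cE$ is free over the central polynomial ring $k[\xi,\eta]$. Passing to leading forms, we see that for every nonzero $w\in\cE$ one has $\xi w\ne0$, and the elements $w\xi^i\eta^j$ with $i,j\ge0$ are linearly independent. So $\xi$ is a non-zero-divisor in $\cE$, and no nonzero right ideal of $\cE$ has bounded growth.

By \eqref{dims}, the set $\{\xi\}$ is regular on $\cS^{\ge d}$. Let $T$ and $I$ be the ideals of Section \ref{A} for $A=\cS$, $n=d-1$ and $m=d$. Then $\cS^{<0}\subseteq I$. By Theorem \ref{thm:growth}, $I^{\ge d}$ is a right ideal of $\cE$ of bounded growth, so it is zero. Hence $I\subseteq T$.

Every element of $T$ is killed by a power of $\xi$, so $T\cap\cE=0$. Using $I=T^\perp$ and \eqref{dims}, we obtain
\[
\dim\cE^{n-i}\le\dim(\cS/T)^{n-i}=\dim I^i\le\dim T^i\le\dim\cS^i-\dim\cE^i=\dim\cE^{n-i}
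\]
for all $i$. Equality holds throughout, so $I=T$ and $\cS=\cE\oplus T$. Lemma \ref{lem:I}(2) shows that $T$ has square zero and is isomorphic to $\D\cE[1-d]$ on either side. This proves (2) and the final assertion.

Clearly (2) implies (3) and (4). If (1) fails, then $R$ is a hypersurface, and $\cS$ is the localization of $\cE$ at a central element $\vartheta$ of degree $2$; see \cite[10.2.3]{Bu} or \cite[8.4]{AV}. Then $\vartheta^{-1}\vartheta^{-1}\ne0$, so (4) fails. By \eqref{dims}, a complement to $\cE$ as in (3) would be nonzero and bounded above. This is impossible, since $\vartheta$ acts injectively on $\cS$.
\end{proof}

\begin{remark}
The ideal $T$ is isomorphic to $\cS/\cE$ as an $\cE$-bimodule, and Ferraro \cite{Fe} has computed that bimodule for every Gorenstein ring. Theorem \ref{thm:gorenstein} therefore removes the depth hypothesis from \cite[Theorem 5.2]{Fe}, leaving only the necessary condition $\codim R\ge2$.
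\end{remark}

\end{document}

**Correction to the proof of Proposition 3.5.** The sentence beginning "As $(1+\alpha)^3E=\langle z\rangle$" misstates the exponent. That sentence, its display and the two sentences after it should read: "In additive notation, $1+\alpha$ sends $s\mapsto c\mapsto z\mapsto 0$, so $(1+\alpha)^3=0$ and $g^4=(1+\alpha)^3e+z=z$." The rest of the proof uses only $g^4=z$.
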